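\documentclass{tac}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\def\C{\mathcal C}
\def\X{\mathcal X}
\def\Pre{\mathcal P}
\def\Sp{\mathcal S}
\def\T{\mathbb T}
\def\U{\mathbb U}
\def\G{\mathbb G}
\def\K{\mathbb K}
\def\Alg{{\sf Alg}}
\def\sAlg{{\sf sAlg}}
\def\HAlg{{\sf HAlg}}
\def\Kl{{\sf Kl}}
\def\Cat{{\sf Cat}}
\def\Ord{{\sf Ord}}
\def\Perf{{\sf Perf}}
\def\Map{{\rm Map}}
\def\Cont{{\rm Cont}}
\def\colim{{\rm colim}}
\def\fr#1{\mathfrak{#1}}

\address{}
\title{The derived comprehensive factorization of Burroni's $\mathbb T$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the comprehensive factorization of $\T$-functors is the degree-zero part of an equivalence of homotopy theories. Let $\T$ be a monad on sets whose functor preserves inverse images, and let $B$ be any $\T$-category. Then $\T$-categories over $B$ have the same homotopy theory as simplicial perfect $\T$-functors into $B$. If $\T$ is accessible or is the ultrafilter monad, the $\infty$-category of homotopy coherent $B$-algebras is a localization of $\Cat(\T)/B$. For the identity monad this is the classical homotopy theory of categories. In topology it gives every continuous map a derived fibrewise Stone-\v Cech compactification, whose $\pi_0$ is the usual perfect reflection, and it shows that every homotopy coherent perfect map arises in this way.
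\end{abstract}

\section{Introduction}

Two constructions, one categorical and one topological, lead to the question that we answer in this paper.

The first is the comprehensive factorization of a functor $f:A\to B$ of small categories. Gray's form \cite{Gray1969} of Lawvere's comprehension schema assigns to $f$ the diagram of comma categories $f/y$, and the discrete opfibration through which Street and Walters \cite{StreetWalters1973} factor $f$ has the sets $\pi_0(f/y)$ as its fibres. These sets are the lowest layer of a finer invariant. If one retains the whole homotopy type of every $f/y$, one obtains a functor
$${\bf Cat}/B\longrightarrow{\rm Fun}(B,\Sp)$$
to diagrams of spaces, and this functor is a localization. For $B=1$ this is Quillen's theorem that categories model spaces (see \cite{Illusie1972}), later refined by Thomason \cite{Thomason1980} and, for posets, by Raptis \cite{Raptis2010}. For general $B$, see \cite{Maltsiniotis2005} and \cite{HeutsMoerdijk2015}.

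The second construction is the universal factorization of a continuous map through a perfect one, known as its fibrewise compactification (\cite{Whyburn1966}, \cite{Dyckhoff1972}). Over a point it is the Stone-\v Cech compactification.

Tholen and Yeganeh \cite{TholenYeganeh2021} recognized that discrete opfibrations and perfect maps are one notion in Burroni's theory of $\T$-categories \cite{Burroni1971}, read for the identity monad and for the ultrafilter monad. They established the comprehensive factorization of $\T$-functors when $T$ preserves reflexive coequalizers, and they recorded Hofmann's example showing that the ultrafilter functor does not. Their theorem therefore misses the topological case, and it sees only $\pi_0$. One would like a single theorem that covers both monads and contains the whole homotopy theory behind the first construction. In particular, of what object is the fibrewise compactification the $\pi_0$?

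Our {\em Derived Comprehension Theorem} (Theorem \ref{main}) provides the answer. It assumes that the functor $T$ preserves inverse images, as do the identity functor, the ultrafilter functor, and the functor of every operad. For any $\T$-category $B$ it makes three assertions.
\begin{itemize}
\item[1.] Every $\T$-functor into $B$ is naturally equivalent over $B$ to a perfect $\T$-functor into $\hat J\times B$, where $\hat J$ comes from one fixed countable poset.
\item[2.] The $\T$-categories over $B$, and already the faithful ones, have the same homotopy theory as the simplicial perfect $\T$-functors into $B$.
\item[3.] If $\T$ is accessible or is the ultrafilter monad, there is a localization
$$\Pi_B:\Cat(\T)/B\longrightarrow\HAlg(\T_B)$$
onto the $\infty$-category of homotopy coherent $B$-algebras, and $\pi_0\Pi_B(A)$ is the perfect part of the comprehensive factorization of $A\to B$.
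\end{itemize}
For a topological space $B$ the third assertion yields a localization of the ordinary category ${\bf Top}/B$. The new invariant contains the sheaf cohomology of the domain with finite coefficients (Proposition \ref{cohomology}).

We use the nerve of a $\T$-category studied by Fujii and Lack \cite{FujiiLack2025}. For operads and polynomial monads the closest earlier results are these: multicategories model connective spectra (\cite{JohnsonYau2023}, building on \cite{Thomason1995}); dendroidal sets over a $\Sigma$-free operad model its simplicial algebras (\cite{Heuts2011}, \cite{Pratali2025a}); $\infty$-operads are localizations of discrete ones \cite{Pratali2025b}; and bar constructions compute derived extension of algebras \cite{BataninBerger2017}. These works rest on operations having arities, usually organized into trees. The ultrafilter monad is neither cartesian nor accessible, and it has no such description.

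Our proof has two independent halves, which follow the preliminaries and examples of Sections 2 and 3. In Section 4 we pass from simplicial algebras to homotopy coherent ones. The main point is a L\"owenheim-Skolem theorem for Kan complexes of perfect maps, which replaces the small object argument. In Section 5 we construct a homotopy inverse to the nerve. It adapts Thomason's use of the Grothendieck construction \cite{Thomason1979}. Since $T$ need not preserve pullbacks, we index that construction by a poset instead of $\Delta^{\rm op}$, in a variant of Segal's device of multiplying a category by $\mathbb N$ \cite{Segal1968}. Section 6 combines the two halves. We do not construct a model structure on $\Cat(\T)$, and we do not address the question on ultracategories raised in \cite{TholenYeganeh2021}.

\section{Preliminaries}

{\em In all that follows, $\C={\bf Set}^S$ for a set $S$ of sorts, and $\T=(T,\eta,\mu)$ is a monad on $\C$.}

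\medskip
We argue with elements, one sort at a time. Having many sorts makes the setting stable under slicing. We write $FP$ for the free algebra on $P$, and $\Kl(\T)$ for the category of the algebras $FP$ and all their homomorphisms. The category $\Alg(\T)$ of all algebras is cocomplete \cite[Theorem 4.3.5]{Borceux1994}, and $\sAlg(\T)$ denotes its category of simplicial objects. The $\infty$-category of small spaces is $\Sp$; large categories are handled in a larger universe. A functor is a {\em localization} if it exhibits its codomain as the $\infty$-categorical localization of its domain at the morphisms that it inverts.

\begin{itemize}
\item[1.] A {\em $\T$-category} $A$ has objects $A_0$, arrows $A_1$, and maps
$$d:A_1\to TA_0,\qquad c:A_1\to A_0,\qquad i:A_0\to A_1,\qquad m:A_2\to A_1,$$
where $A_2=\{(\fr a,a)\in TA_1\times A_1\mid Tc(\fr a)=d(a)\}$. We write $a:d(a)\to c(a)$. One requires $i(y):\eta(y)\to y$ and $m(\fr a,a):\mu(Td(\fr a))\to c(a)$, together with
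$$m(Ti(da),a)=a=m(\eta(a),i(ca)),\qquad m(Tm(\fr w),a)=m\big(\mu(T\pi_1\fr w),m(T\pi_2\fr w,a)\big)$$
for all $\fr w\in TA_2$ with $(T\pi_2\fr w,a)\in A_2$. A {\em $\T$-functor} $f=(f_0,f_1):A\to B$ preserves $d,c,i,m$. It is {\em faithful} if $d,f_1,c$ are jointly injective, and {\em perfect} if $(d,f_1):A_1\to TA_0\times_{TB_0}B_1$ is bijective. We write $\Perf(\T)/B$ for the full subcategory of $\Cat(\T)/B$ on the perfect $\T$-functors.

A $\T$-category is {\em ordered} if $d,c$ are jointly injective. It is then just a relation $\fr x\to y$ for which $i$ and $m$ exist, that is, a reflexive and transitive one. Ordered $\T$-categories form the category $\Ord(\T)$. The $\T$-categories with $d$ invertible are the $\T$-algebras, with $c$ as structure map. For these facts see \cite{Burroni1971} and \cite[Section 2]{TholenYeganeh2021}.

\item[2.] Let $B$ be a $\T$-category. For $p:P\to B_0$ put
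$$T_BP=\{(\fr p,b)\in TP\times B_1\mid Tp(\fr p)=d(b)\},$$
lying over $B_0$ through $c\cdot\pi_2$. Define a unit and a multiplication by
$$x\mapsto(\eta(x),i(px)),\qquad(\fr q,b)\mapsto\big(\mu(T\pi_1\fr q),m(T\pi_2\fr q,b)\big).$$
The monad laws hold, in the first coordinate by those of $\T$, and in the second by the axioms of $B$. So we have a monad $\T_B$ on $\C/B_0$, with free algebras $F_BP$. The projection $\pi_1:T_BP\to TP$ respects units and multiplications, and its naturality squares are pullbacks. For terminal $B$ one recovers $\T$.
\end{itemize}

For cartesian monads the following lemma is familiar from \cite{Leinster2004}.

\begin{lemma}\label{slicing}
There is an isomorphism $\Cat(\T_B)\cong\Cat(\T)/B$. Ordered $\T_B$-categories correspond to faithful $\T$-functors, and $\T_B$-algebras to perfect ones. For $A$ over $B$ one has $(\T_B)_A\cong\T_A$.
\end{lemma}

\begin{proof}
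Given $f_0:A_0\to B_0$, a map $A_1\to T_BA_0$ is a pair $(d,f_1)$ with $Tf_0\cdot d=d\cdot f_1$. So a $\T_B$-graph is a $\T$-graph over $B$. As the naturality squares of $\pi_1$ are pullbacks, $T_BP\times_{T_BA_0}A_1\cong TP\times_{TA_0}A_1$ for all $P$ over $A_0$. This gives the last claim, and it shows that composable pairs and triples are the same in both readings. The $\T_B$-conditions on the domains of identities and composites split into the $\T$-conditions and the requirement that $f$ preserve $i$ and $m$. The remaining axioms coincide. The two correspondences are now the definitions.
\end{proof}

\begin{itemize}
\item[3.] Put $A_n=T_A^n(1)$, with $1$ terminal in $\C/A_0$; for $n\le2$ this agrees with item 1. The image of an element of $A_n$ in $A_0$ is its {\em root}. The homomorphisms $F(T_AP)\to FP$ extending $\pi_1$ make $P\mapsto FP$ a right $\T_A$-module. The {\em nerve} of $A$ is the two-sided bar construction of this module and the terminal $\T_A$-algebra:
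$$N(A)_n=F(A_n).$$
Thus $\partial_0$ extends $\pi_1:A_n\to TA_{n-1}$. The other faces and the degeneracies are $F$-images of the maps given by the multiplication of $\T_A$, by $T_A1\to1$, and by the unit. Up to the order of the vertices, this is the nerve of \cite{FujiiLack2025}, read in $\Kl(\T)$. The nerve of an algebra is its bar resolution.

For $A$ over $B$, let $N_B(A)$ be the nerve of $A$ as a $\T_B$-category. It is a simplicial object of $\Perf(\T)/B$, with $N_B(A)_n=F_B(A_n)$. Sending a Kleisli map $g:P\to T_BQ$ to $\pi_1\cdot g$ defines a coproduct-preserving functor
$$t_!:\Kl(\T_B)\to\Kl(\T),\qquad F_BP\mapsto FP,\qquad\text{with}\qquad t_!N_B(A)=N(A).$$
On underlying objects, $\pi_1:M\to t_!M$ is natural in $M\in\Kl(\T_B)$.

\item[4.] A map $g$ of simplicial objects in a locally small category $\X$ is an {\em absolute equivalence} if $\X(x,g)$ is a weak homotopy equivalence for every $x\in\X$. A map in $\sAlg(\T)$ is a {\em uniform equivalence} if its underlying map in $\C$ is an absolute equivalence. Explicitly, every product of its components, with repetitions allowed, must be a weak homotopy equivalence. These are the weak equivalences of \cite[II.4]{Quillen1967}, tested on all free algebras. Between simplicial objects of $\Kl(\T)$ they are exactly the absolute equivalences of that category. A $\T$-functor $g$ over $B$ is a {\em uniform equivalence over $B$} if $N_B(g)$ is a uniform equivalence.

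\item[5.] Following \cite{Manes2002}, the functor $T$ is {\em taut} if it preserves pullbacks along monomorphisms. Then $P'\subseteq P$ gives $TP'\subseteq TP$, and $(Tg)^{-1}(TP')=T(g^{-1}P')$ for every $g:Q\to P$. We impose no condition on $\eta$ or $\mu$. If $T$ is taut, accessible, or finitary, then so is $T_B$, since it is a pullback of $T$.
\end{itemize}

\begin{lemma}\label{absolute}
{\em (1)} Absolute equivalences satisfy two-out-of-three, and they include the augmentations of split augmented simplicial objects.

{\em (2)} A map of bisimplicial objects that is an absolute equivalence in every row, or in every column, induces an absolute equivalence of diagonals.

{\em (3)} Every functor preserves absolute equivalences.
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the same facts for simplicial sets. For (3) it suffices to show that a functor $\Psi:\X\to{\bf Set}$ takes an absolute equivalence $g:X\to X'$ to a weak equivalence. We may assume that the $X_n$ and $X'_n$ are the only objects of $\X$. For $x\in\X$ consider the simplicial set
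$$E(x)_k=\coprod_{x_0\to\cdots\to x_k}\Psi(x_0)\times\X(x_k,x).$$
Its augmentation $E(x)\to\Psi(x)$ is natural in $x$, and it is split for each $x$. For fixed $k$, the map $E(g)_k$ is a coproduct of weak equivalences $\X(x_k,g)$. Now pass to diagonals.
\end{proof}

Applying (3) to $t_!$ gives a form of Quillen's Theorem A \cite{Quillen1973}.

\begin{proposition}\label{theoremA}
The functor $t_!$ preserves uniform equivalences between simplicial objects of $\Kl(\T_B)$. In particular, if $N_B(g)$ is a uniform equivalence, then so is $N(g)$.
\end{proposition}

\section{Special cases, examples, and remarks}

\begin{itemize}
\item[1.] {\em Categories}. For the identity monad on ${\bf Set}$ one has $\Alg(\T_B)\simeq{\bf Set}^B$. The value of $N_B(A)$ at $y$ is the nerve of $(f/y)^{\rm op}$.

\item[2.] {\em Multicategories}. For the list monad, $\T$-categories are Lambek's multicategories, and $\T_B$-algebras are the usual algebras of $B$. This monad is taut, and so is the monad of any symmetric operad in ${\bf Set}$: an element of $TP$ lies in $TP'$ exactly when all its entries lie in $P'$. For the same reason the monads for commutative semirings, for convex sets, and for complete semilattices are taut.

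\item[3.] {\em Topological spaces}. The ultrafilter monad $\U$, with functor $\beta$, is taut, because $\beta g(\fr x)$ contains $P'$ exactly when $\fr x$ contains $g^{-1}P'$. Its algebras are the compact Hausdorff spaces \cite{Manes1969}, and $\Ord(\U)\simeq{\bf Top}$ \cite{Barr1970}. Perfect $\U$-functors between spaces are the proper separated maps \cite[Section 5]{TholenYeganeh2021}. For a continuous map $f:X\to B$, the fibre of $N_B(X)_n$ over $y$ is the closed subspace of $\beta(X_n)$ formed by the ultrafilters whose image under $X_n\to X_0\to B$ converges to $y$.

\item[4.] {\em Abelian groups}. The functor $TP=\mathbb Z[P]$ is not taut, and for it ordered $\T$-categories carry no higher homotopy. Let $A$ be ordered and non-empty. Let $R\subseteq\mathbb Z[A_0]$ be generated by the elements $\fr z-z$ with $\fr z\to z$. For an arrow $a:\fr z\to z$, the element $a-i(z)$ of $TA_1$ is sent to $0$ by $Tc$ and to $\fr z-z$ by $\mu\cdot Td$. Add an integer combination of such elements to the generator $i(y)$, and compose the result with $i(y)$. This shows that $\fr x\to y$ holds exactly when $\fr x-y\in R$. Consequently the fibre of the surjection $N(A)\to\mathbb Z[A_0]/R$ over the class of $y$ is the fibre of $N_A(A)$ over $y$. That fibre is contractible, since $N_A(A)$ is the bar resolution of the terminal algebra. Hence $\pi_nN(A)=0$ for $n>0$, and Theorem \ref{main} would be false without its hypothesis.
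\end{itemize}

\section{When homotopy algebras are a localization of simplicial algebras}

Tautness plays no role in this section.

\begin{definition}
A {\em homotopy $\T$-algebra} is a functor $\Kl(\T)^{\rm op}\to\Sp$ that preserves small products. We denote their $\infty$-category by $\HAlg(\T)$.
\end{definition}

The set-valued ones are the ordinary $\T$-algebras \cite{Linton1969}. We regard $\HAlg(\T)$ as a full subcategory of the $\infty$-category $\Pre$ of functors from $\Kl(\T)^{\rm op}$ to large spaces that preserve finite products. A simplicial algebra $Y$ defines the object
$$|Y|:FP\mapsto\C(P,Y_\bullet)$$
of $\Pre$, and $|-|$ inverts precisely the uniform equivalences. We call $Y$ {\em Kan} if its underlying simplicial sets are Kan complexes. Then $|Y|\in\HAlg(\T)$, since products of Kan complexes are homotopy products.

Recall from \cite[II.4]{Quillen1967} that $X\to X'$ is {\em free} if $X'$ arises from $X$ by attaching, for $n=0,1,2,\dots$ in turn, a cell $FP_n\cdot\Delta^n$ along a map defined on $FP_n\cdot\partial\Delta^n$. Here the dot denotes the degreewise copower. Equivalently,
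$$X'_n\cong X_n\sqcup\coprod_{[n]\twoheadrightarrow[k]}FP_k,$$
compatibly with degeneracies. Free maps are closed under composition and pushout. We call $X$ {\em cellular} if the map to $X$ from the initial simplicial algebra is free. Every map factors functorially as a free map followed by a trivial Kan fibration: take for $P_n$ all lifting problems against $\partial\Delta^n\to\Delta^n$ present at stage $n$. Trivial Kan fibrations are uniform equivalences.

\begin{lemma}\label{mapping}
{\em (1)} For $X$ cellular and $Y$ Kan, $\Map(|X|,|Y|)$ is presented by the simplicial set ${\rm Hom}(X\cdot\Delta^\bullet,Y)$. In particular it is small, and every morphism $|X|\to|Y|$ is induced by a map $X\to Y$.

{\em (2)} On cellular objects, $|-|$ preserves the initial object and pushouts along free maps.
\end{lemma}

\begin{proof}
By \cite[5.5.9.1--5.5.9.3]{Lurie2009}, $\Pre$ is presented by the simplicial model category of finite-product-preserving functors from $\Kl(\T)^{\rm op}$ to simplicial sets, with objectwise fibrations and weak equivalences. The restricted Yoneda embedding $h$ takes Kan simplicial algebras to fibrant objects. It preserves finite coproducts of free algebras, and the copowers and cell attachments above involve only such coproducts in each degree. So $h$ takes free maps between cellular objects to cofibrations, preserves the pushouts in (2), and commutes with $-\cdot\Delta^n$ on cellular objects. Both claims follow.
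\end{proof}

For finitary monads the next statement is part of the rigidification theorem of \cite{Badzioch2002} and \cite{Bergner2006}.

\begin{lemma}\label{rigid}
Every homotopy $\T$-algebra is equivalent to $|Y|$ for some Kan simplicial algebra $Y$.
\end{lemma}

\begin{proof}
Represent it by a fibrant object $\Phi$ of the model category just used. Write $\Phi_s$ for the value of $\Phi$ at the free algebra on one generator of sort $s$. We construct a cellular $Y$ and a map $\varphi:hY\to\Phi$ by attaching cells.

Suppose that the stage $Y^{(n-1)}$ has been built. In sort $s$, let $P_n$ be the small set of pairs consisting of a map $u:\partial\Delta^n\to Y_s^{(n-1)}$ and a homotopy class, relative to the boundary, of extensions of $\varphi u$ to $\Delta^n$. Attach $FP_n\cdot\Delta^n$ along the maps $u$. The comparison from $\Phi(FP_n)$ to the product of the corresponding $\Phi_s$ is a weak equivalence of Kan complexes. Hence the resulting map $\partial\Delta^n\to\Phi(FP_n)$ has an extension to $\Delta^n$ whose components lie in the prescribed classes. This extends $\varphi$ over the new cell.

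By construction, a map $\partial\Delta^n\to Y_s$ whose image has a filler $z$ in $\Phi_s$ has a filler whose image is homotopic to $z$ relative to the boundary. Given a horn in $Y_s$, fill its image in $\Phi_s$, and use this property first to supply the missing face and then to supply the interior. So $Y_s$ is Kan, and the same property says that $\varphi_s$ is a weak equivalence. Products of weak equivalences of Kan complexes are weak equivalences, so $\varphi$ is a weak equivalence at every $FP$.
\end{proof}

We say that $\T$ {\em has small Kan hulls} if for every simplicial algebra $X$ there is a cardinal $\kappa$ such that every map from $X$ to a Kan simplicial algebra lands in a Kan simplicial subalgebra with at most $\kappa$ simplices. For compact spaces this is not evident: closing a Kan subcomplex creates new horns, and filling them destroys closedness. We will take closures only inside the fibres of the boundary map.

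Let $B$ be a $\U$-category and $(q:E\to B_0,\xi)$ a $\U_B$-algebra. The rule $\lim\fr e=\xi(\fr e,i(y))$ makes each fibre $E_y$ a $\U$-algebra, that is, a compact Hausdorff space. Homomorphisms are continuous on these fibres.

\begin{lemma}\label{closure}
Let $p:E\to K$ be a homomorphism of $\U_B$-algebras, and let $D\subseteq E$ satisfy:
\begin{itemize}
\item[$(*)$] $\xi(\beta s(\fr k),b)\in D$ whenever $s:M\to D$ is a section of $p$ over some $M\subseteq K$, $\fr k\in\beta M$, and $d(b)$ is the image of $\fr k$ in $\beta B_0$.
\end{itemize}
Then the union $\overline D$ of the closures of the sets $D\cap p^{-1}(k)$, for $k\in K$, is a subalgebra of $E$.
\end{lemma}

\begin{proof}
Let $\fr e\in\beta\overline D$ and $b\in B_1$ with $\beta q(\fr e)=d(b)$. Put $\fr k=\beta p(\fr e)$ and $y=c(b)$. For each $e\in\overline D$ choose an ultrafilter $\delta(e)$ on $D\cap p^{-1}(pe)$ converging to $e$. Apply the associative law of $\xi$ to the image of $\fr e$ under $e\mapsto(\delta(e),i(qe))$ and the arrow $b$. Since $m(\beta i(db),b)=b$, it gives $\xi(\fr e,b)=\xi(\mu(\beta\delta(\fr e)),b)$. Here $\mu(\beta\delta(\fr e))$ belongs to the closed subspace
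$$V=\{\fr v\in\beta D\mid\beta p(\fr v)=\fr k\}$$
of $\beta D$. So it suffices to show that $\psi=\xi(-,b):V\to E_y$ takes values in $\overline D$.

For $\fr V\in\beta V$, apply the associative law to the image of $\fr V$ under $\fr v\mapsto(\fr v,b)$ and the arrow $i(y)$. Since $m(\eta(b),i(y))=b$, it gives $\lim\beta\psi(\fr V)=\psi(\mu(\fr V))$. Hence $\psi$ is continuous. Also, $p\cdot\psi$ is constant, with value $k=\xi(\fr k,b)$. The ultrafilters $\beta s(\fr k)$ occurring in $(*)$ are dense in $V$: if $D'\subseteq D$ belongs to $\fr v\in V$, then $p(D')\in\fr k$, and we may choose a section $s:p(D')\to D'$. By $(*)$, $\psi$ maps this dense set into $D\cap p^{-1}(k)$, and so it maps $V$ into the closure.
\end{proof}

\begin{proposition}\label{hulls}
Every accessible monad has small Kan hulls, and so does $\U_B$ for every $\U$-category $B$.
\end{proposition}

\begin{proof}
For an accessible monad, subalgebras are the subsets closed under a fixed set of operations. Close the image of $X$ under these, under the simplicial operators, and under a choice of horn fillers.

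Now let $X\to Y$ be a map of simplicial $\U_B$-algebras, with $Y$ Kan, and fix $n\ge0$. We will find a Kan simplicial subalgebra $Y'\subseteq Y$ that contains the image of $X$, agrees with $Y$ in degrees below $n$, and has $Y'_n$ bounded in cardinality in terms of $X$, $B$, and the cardinalities of the $Y_l$ with $l<n$. This suffices. Indeed, carry out the construction for $n=0,1,2,\dots$ in turn and intersect. In degrees up to $n$ the intersection agrees with the $n$-th stage, so it is Kan and of bounded size.

\medskip
{\em STEP 1: Defining $Y'$.}\\
Let $K$ be the algebra of maps $\partial\Delta^n\to Y$, which is terminal for $n=0$, and let $p:Y_n\to K$ be the boundary map. Choose a filler for every $(n+1)$-dimensional horn in $Y$, and a point in every non-empty fibre of $p$. Let $D\subseteq Y_n$ be the least set which
\begin{itemize}
\item contains the chosen points, the image of $X_n$, and the degenerate simplices;
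\item satisfies $(*)$;
\item contains the missing face of the chosen filler of each horn whose faces lie in $D$.
\end{itemize}
The number of generators, and the number and arities of the closure operations, are bounded in terms of the permitted data. So $D$ is bounded, and therefore so is $\overline D$. By Lemma \ref{closure}, $\overline D$ is a subalgebra.

Let $Y'_l$ consist of those $z\in Y_l$ with $\theta^*z\in\overline D$ for all $\theta:[n]\to[l]$. This is a simplicial subalgebra containing the image of $X$. Non-injective $\theta$ impose no condition, so $Y'_l=Y_l$ for $l<n$, and $Y'_n=\overline D$.

\medskip
{\em STEP 2: Filling horns in $Y'$.}\\
Consider a horn $\Lambda^l_k\to Y'$. If $l<n$, any filler in $Y$ lies in $Y'$. The same holds if $l>n+1$, because the horn then contains all $n$-dimensional faces of $\Delta^l$. If $l=n$, replace a filler in $Y$ by the chosen point with the same boundary.

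Let $l=n+1$, and let the horn have faces $z_j\in\overline D$ $(j\ne k)$, lying over $y\in B_0$. Their boundaries determine the boundary $w\in K$ of the missing face. Put $V_j=D\cap p^{-1}(pz_j)$ for $j\neq k$, and $V_k=D\cap p^{-1}(w)$. The $(n+1)$-simplices over $y$ whose $k$-th face lies in the closure of $V_k$ form a compact space. Its image in $\prod_{j\ne k}(Y_n)_y$ is therefore closed. This image contains $\prod_{j\ne k}V_j$, since every element of that product is a horn with faces in $D$. So it contains the closure of the product, and in particular $(z_j)_{j\ne k}$. This provides a filler in $Y'$.
\end{proof}

We will use Cisinski's approximation theorem \cite[Section 7.6, in particular 7.6.15]{Cisinski2019}, in the following dual form. Let $\X$ be a category with weak equivalences and cofibrations in which all objects are cofibrant. Let $L$ be a functor from $\X$ to an $\infty$-category with finite colimits that preserves the initial object and pushouts along cofibrations, and that inverts exactly the weak equivalences. Suppose that every morphism $LX\to\Phi$ is equivalent, under $LX$, to the image of a morphism $X\to X'$. Then $L$ is a localization.

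\begin{theorem}\label{localization}
Let $\T$ have small Kan hulls. Then $|X|$ has a reflection $LX$ into $\HAlg(\T)$ for every simplicial algebra $X$, and $L:\sAlg(\T)\to\HAlg(\T)$ is a localization.
\end{theorem}

\begin{proof}
Every simplicial algebra receives a natural uniform equivalence from a cellular one. So we may restrict both claims to the full subcategory $\X$ of cellular objects.

Let $X\in\X$. The $\infty$-category of morphisms $|X|\to\Phi$ with $\Phi\in\HAlg(\T)$ is complete, since $\HAlg(\T)$ is closed under small limits in $\Pre$. By Lemmas \ref{mapping} and \ref{rigid} it is locally small, and each of its objects is induced by a map from $X$ to a Kan simplicial algebra. Small Kan hulls therefore give it a small weakly initial set. A complete, locally small $\infty$-category with a small weakly initial set has an initial object \cite[Proposition 2.3.2]{NRS2020}. This object is $LX$.

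On $\X$ take the free maps as cofibrations, and the maps inverted by $L$ as weak equivalences. The required factorizations were recalled above. By Lemma \ref{mapping}(2), $L$ preserves the initial object and pushouts along cofibrations. In particular, trivial cofibrations are stable under pushout.

Given $LX\to\Phi$, write $\Phi\simeq|Y|$ with $Y$ Kan, and represent $|X|\to|Y|$ by a map $X\to Y$. Factor this as a free map $X\to X'$ followed by a trivial Kan fibration. Then $|X'|\simeq\Phi$, so $LX'\simeq\Phi$ under $LX$. This is the approximation property. It also shows that every span in $\HAlg(\T)$ is equivalent to the image of a span of free maps, so that $\HAlg(\T)$ has finite colimits. Cisinski's theorem now applies.
\end{proof}

\section{Inverting the nerve by means of perfect $\T$-functors}

Let $J$ be the set of non-empty finite subsets of $\mathbb N$, with $\tau\le\sigma$ when $\tau\supseteq\sigma$. Each $\sigma$ is uniquely order-isomorphic to some $[k]$. A simplicial object $Y$ therefore gives a covariant diagram $Y^J$ on $J$, with values $Y(\sigma)=Y_k$ and with face maps as transition maps.

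\begin{theorem}\label{inverse}
Let $T$ be taut. There are a functor $G:\sAlg(\T)\to\Ord(\T)$, an endofunctor $A\mapsto\widetilde A$ of $\Cat(\T)$, and natural transformations
$$\lambda:NG(Y)\longrightarrow Y,\qquad A\stackrel{\varepsilon}{\longleftarrow}\widetilde A\stackrel{\rho}{\longrightarrow}GN(A),$$
such that $\lambda$, $N(\varepsilon)$ and $N(\rho)$ are uniform equivalences and $\varepsilon$ is faithful. Every $G(Y)$ is perfect over one fixed ordered $\T$-category $\hat J$.
\end{theorem}

\begin{proof}
For a family $P=(P_\sigma)_{\sigma\in J}$ in $\C$, put $P_{\le\sigma}=\coprod_{\tau\le\sigma}P_\tau$. We identify such families with objects over $\hat J_0=\coprod_J1$.

\medskip
{\em STEP 1: Defining $\hat J$ and $G$.}\\
Put $\hat J_1=\coprod_\sigma T(1_{\le\sigma})$. On the summand $\sigma$, let $d$ be the inclusion into $T\hat J_0$, and let $c$ be the map to $1_\sigma$. This is a reflexive relation. To see that it is transitive, let $\fr a\in T\hat J_1$ satisfy $Tc(\fr a)\in T(1_{\le\sigma})$. By tautness, $\fr a$ lies in $T(\coprod_{\tau\le\sigma}T(1_{\le\tau}))$, and so $\mu(Td(\fr a))\in T(1_{\le\sigma})$. Thus $\hat J$ is an ordered $\T$-category.

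Again by tautness, $(T_{\hat J}P)_\sigma=T(P_{\le\sigma})$, with unit and multiplication restricted from $\T$. This is also the monad induced by the functor which sends a diagram in $\Alg(\T)^J$ to its underlying family. That functor is monadic by Beck's theorem. Hence
$$\Perf(\T)/\hat J\simeq\Alg(\T_{\hat J})\cong\Alg(\T)^J.$$
The associated comonad on diagrams is $(\G Z)(\sigma)=F(Z_{\le\sigma})$, and $t_!$ is the restriction of $\colim_J$ to free diagrams.

Let $G(Y)\to\hat J$ be the perfect $\T$-functor corresponding to $Z=Y^J$. Its objects are the pairs $(\sigma,y)$ with $y\in Y(\sigma)$. There is an arrow $\fr p\to(\sigma,y)$, necessarily unique, exactly when $\fr p\in T(Z_{\le\sigma})$ and the counit $\G Z\to Z$ sends $\fr p$ to $y$. Since $N_{\hat J}G(Y)$ is the bar resolution of $Z$, we have
\begin{equation}\label{NG}
NG(Y)=\colim_J\,\G^{\bullet+1}Z,\qquad G(Y)_n=\coprod_\sigma(\G^nZ)(\sigma).
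\end{equation}
Note that $NG(Y)_n$ depends functorially on the underlying sequence $(Y_k)_k\in\C^{\mathbb N}$ alone.

\medskip
{\em STEP 2: Defining $\lambda$.}\\
Forgetting only the transition maps of a diagram gives a second comonad $\K$ on $\Alg(\T)^J$. Here $(\K Z)(\sigma)$ is the coproduct in $\Alg(\T)$ of the $Z(\tau)$ with $\tau\le\sigma$. The structure maps $FZ(\tau)\to Z(\tau)$ induce a comonad morphism $\G\to\K$. Its iterates $\gamma_n:\G^nZ\to\K^nZ$ form a map of resolutions of $Z$. Explicitly, $\gamma_0$ is the identity, and $\gamma_{n+1}$ sends a generator $z\in(\G^nZ)(\tau)$ to $\gamma_n(z)$ in the summand $\tau$.

For $Z=Y^J$, the colimit of $\K^{\bullet+1}Z$ is the simplicial replacement of \cite{BousfieldKan1972},
$$H(Y)_n=\coprod_{\sigma_0\subseteq\cdots\subseteq\sigma_n}Y(\sigma_n),$$
with coproducts taken in $\Alg(\T)$. We obtain a map $\gamma:NG(Y)\to H(Y)$. A chain $\sigma_0\subseteq\cdots\subseteq\sigma_n$ gives the monotone map $[n]\to\sigma_n$, $j\mapsto\max\sigma_j$, and hence a homomorphism $Y(\sigma_n)\to Y_n$. These are compatible with reindexing of chains, so they form a simplicial map $\ell:H(Y)\to Y$. Put $\lambda=\ell\cdot\gamma$.

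\medskip
{\em STEP 3: Showing that $\lambda$ is a uniform equivalence when $Y=\coprod_kFP_k\cdot\Delta^k$.}\\
In this case all $Z(\sigma)$ are free algebras, so all $\K^{n+1}Z$ are free $\T_{\hat J}$-algebras. Both resolutions of $Z$ split on underlying families. By two-out-of-three, $\G^{\bullet+1}Z\to\K^{\bullet+1}Z$ is a uniform equivalence between simplicial objects of $\Kl(\T_{\hat J})$. By Proposition \ref{theoremA}, $\gamma$ is a uniform equivalence.

Let $Q^k$ be the poset of pairs $(\sigma,\varphi)$ with $\sigma\in J$ and $\varphi:\sigma\to[k]$ monotone, ordered by extension. Identify it with its nerve. Then $H(Y)=\coprod_kFP_k\cdot Q^k$, and $\ell$ is induced by the maps $Q^k\to\Delta^k$, $(\sigma,\varphi)\mapsto\varphi(\max\sigma)$. In other words, $\ell$ is the image of this sequence of maps under the functor
$${\bf Set}^{\mathbb N}\to\C,\qquad(M_k)_k\mapsto T\Big(\coprod_kP_k\times M_k\Big).$$
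By Lemma \ref{absolute}(3) it suffices to show that the sequence is an absolute equivalence in ${\bf Set}^{\mathbb N}$. Every product of simplices $\Delta^k$ is contractible, being the nerve of a poset with a least element. So we must show that every product $Q=\prod_\nu Q^{k_\nu}$ is contractible.

Let $E$ be a finite subset of the non-empty poset $Q$. For each $\nu$ choose $r_\nu\in\mathbb N$ larger than all members of the sets $\sigma$ occurring in the $\nu$-th coordinates of $E$. Adjoining $r_\nu$ to $\sigma$, with value $k_\nu$, defines a monotone map $u:E\to Q$ such that
$$x\;\le\;u(x)\;\ge\;\big((\{r_\nu\},k_\nu)\big)_\nu\qquad(x\in E).$$
So the inclusion of $E$ is null-homotopic. Every map from a sphere into the realization of $Q$ lands in the realization of some such $E$. Hence $Q$ is contractible.

\medskip
{\em STEP 4: Extending this to all $Y$.}\\
The forgetful functor $\sAlg(\T)\to\C^{\mathbb N}$ induces the comonad $\mathbb FY=\coprod_kF(Y_k)\cdot\Delta^k$, and the resolution $\mathbb F^{\bullet+1}Y\to Y$ splits in $\C^{\mathbb N}$. By the remark after (\ref{NG}), for each $n$ both augmentations
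$$NG(\mathbb F^{\bullet+1}Y)_n\to NG(Y)_n\qquad\text{and}\qquad(\mathbb F^{\bullet+1}Y)_n\to Y_n$$
split in $\C$. So the diagonals of these two bisimplicial algebras map to $NG(Y)$ and to $Y$ by uniform equivalences. By Step 3 and Lemma \ref{absolute}(2), $\lambda$ induces a uniform equivalence between the diagonals. By two-out-of-three, $\lambda$ is a uniform equivalence at $Y$.

\medskip
{\em STEP 5: Defining $\widetilde A$ and $\varepsilon$.}\\
The functor $T_A$ is taut, so Steps 1--4 apply to $\T_A$. We mark the resulting constructions with the letter $A$. Let $R=N_A(A)$, the bar resolution of the terminal $\T_A$-algebra, and let $Z=R^J$. By Lemma \ref{slicing}, the ordered $\T_A$-category $G_A(R)$ is a faithful $\T$-functor
$$\varepsilon:\widetilde A\longrightarrow A.$$
The objects of $\widetilde A$ are the pairs $(\sigma,z)$ with $z\in Z(\sigma)$. Its arrows with codomain over $\sigma$ are the elements $(\fr p,a)$ of $T_A(Z_{\le\sigma})$.

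A $\T$-functor $g:A\to A'$ acts on the sets $R_n=A_{n+1}$ compatibly with the simplicial operators and algebra structures. It therefore induces a graph morphism $\widetilde A\to\widetilde{A'}$ lying over $g$. This preserves identities and composites because $\varepsilon$ is faithful. So $\widetilde A$ is functorial and $\varepsilon$ is natural.

The composite of $\lambda^A:N_A(\widetilde A)\to R$ with $R\to1$ is a uniform equivalence. Thus both the domain and the codomain of $N_A(\varepsilon):N_A(\widetilde A)\to R$ map to the terminal algebra by uniform equivalences. Hence $N_A(\varepsilon)$ is a uniform equivalence, and by Proposition \ref{theoremA} so is $N(\varepsilon)$.

\medskip
{\em STEP 6: Defining $\rho$.}\\
The diagram $Z$ consists of free $\T_A$-algebras, and $t_!Z=N(A)^J$. Put $\rho(\sigma,z)=(\sigma,\pi_1z)$. The codomain of an arrow $(\fr p,a)$ of $\widetilde A$ is its image under the counit $e:F_A(Z_{\le\sigma})\to Z(\sigma)$. By naturality of $\pi_1$ we have $\pi_1e(\fr p,a)=t_!(e)(\fr p)$. Moreover, $t_!(e)$ is $F\rho$ followed by the counit of $t_!Z$, as one sees on generators. So $T\rho(\fr p)\to\rho(\sigma,e(\fr p,a))$ in the ordered $\T$-category $GN(A)$. Thus $\rho$ is a $\T$-functor, and it is natural in $A$.

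\medskip
{\em STEP 7: Showing that $N(\rho)$ is a uniform equivalence.}\\
In the description (\ref{NG}), $\rho$ acts on $n$-simplices over $\sigma$ by the maps $\rho_n=\overline\rho_n\cdot\pi_1$, where the homomorphisms
$$\overline\rho_n:t_!\big((\G_A^nZ)(\sigma)\big)\longrightarrow(\G^nt_!Z)(\sigma)$$
are given by $\overline\rho_0=1$ and $\overline\rho_{n+1}=F(\coprod_{\tau\le\sigma}\rho_n)$. Since $t_!$ preserves coproducts, $t_!\K_A^nZ=\K^nt_!Z$. We claim that
$$\gamma_n\cdot\overline\rho_n=t_!(\gamma^A_n).$$
This is clear for $n=0$. Assume it for $n$, and consider a generator $z\in(\G_A^nZ)(\tau)$. The two homomorphisms in degree $n+1$ send $z$ to the elements $\gamma_n\overline\rho_n\pi_1(z)$ and $\pi_1\gamma_n^A(z)$ of the summand $\tau$. These agree by the inductive hypothesis and the naturality of $\pi_1$. This proves the claim.

Taking colimits over $J$ gives $\gamma\cdot N(\rho)=t_!(\gamma^A)$. Also $\ell=t_!(\ell^A)$. Therefore
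$$\lambda_{N(A)}\cdot N(\rho)=t_!(\lambda^A_R).$$
The right-hand side is a uniform equivalence by Step 4 and Proposition \ref{theoremA}. So is $\lambda_{N(A)}$, and hence so is $N(\rho)$.
\end{proof}

\section{The derived comprehension theorem for $\T$-categories}

We now apply the two preceding sections to the monad $\T_B$. Recall that $\sAlg(\T_B)$ is the category of simplicial objects in $\Perf(\T)/B$.

\begin{theorem}\label{main}(Derived Comprehension Theorem)
Let $\T$ be a monad on ${\bf Set}^S$ whose functor is taut, and let $B$ be any $\T$-category.

{\em (1)} For every $\T$-functor $A\to B$ there are natural uniform equivalences $A\leftarrow\widetilde A\to P$ over $B$, where $P\to B$ is a perfect $\T$-functor $P\to\hat J\times B$ followed by the projection.

{\em (2)} Let $W$ be any class of maps in $\sAlg(\T_B)$ that contains the uniform equivalences and satisfies two-out-of-three. Then $N_B$ induces an equivalence of $\infty$-categories
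$$(\Cat(\T)/B)\big[(N_B^{-1}W)^{-1}\big]\;\simeq\;\sAlg(\T_B)[W^{-1}].$$

{\em (3)} Suppose that $\T$ is accessible or is the ultrafilter monad. Then
$$\Pi_B=L\cdot N_B:\Cat(\T)/B\longrightarrow\HAlg(\T_B)$$
is a localization. It sends a perfect $\T$-functor to itself, and $\pi_0\Pi_B(A)$ is the reflection of $A\to B$ into $\Perf(\T)/B$.

Both {\em (2)} and {\em (3)} remain true when $\Cat(\T)/B$ is replaced by its full subcategory of faithful $\T$-functors.
\end{theorem}

\begin{proof}
(1) Apply Theorem \ref{inverse} to $\T_B$, using Lemma \ref{slicing}, and put $P=G_BN_B(A)$. It is perfect over the $\T_B$-category $\hat J_B$. Perfectness for $\T_B$ and for $\T$ agree, since the naturality squares of $\pi_1$ are pullbacks. It remains to identify $\hat J_B$ with $\hat J\times B$. Both have $\hat J_0\times B_0$ as objects. An arrow of the product is an element $\fr p\in T(\hat J_0\times B_0)$ together with arrows of $\hat J$ and $B$ out of its two projections (see \cite[Section 4]{TholenYeganeh2021}). By tautness, those with codomain over $\sigma$ form $T_B(1_{\le\sigma}\times B_0)$, as they do in $\hat J_B$. The two structures agree because both are faithful over $B$.

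(2) By naturality of $\lambda$ and $\varepsilon$, and two-out-of-three, the functors $G_B$ and $A\mapsto\widetilde A$ preserve the maps to be inverted. On the localizations, $\lambda$ gives $N_BG_B\simeq{\rm Id}$, and $\varepsilon$ and $\rho$ give $G_BN_B\simeq{\rm Id}$. All values of $G_B$ are faithful over $B$, and $\widetilde A$ is faithful over $B$ whenever $A$ is. So the argument restricts to faithful $\T$-functors.

(3) By Proposition \ref{hulls}, Theorem \ref{localization} applies to $\T_B$. Taking for $W$ the maps inverted by $L$, part (2) shows that $\Pi_B$ is a localization. For a perfect $Q\to B$, the augmentation $N_B(Q)\to Q$ is split, so $\Pi_B(Q)\simeq Q$.

Since $\pi_0$ preserves products, $\pi_0\Pi_B(A)$ is a $\T_B$-algebra. Its homomorphisms to an algebra $(Q,\xi)$ correspond to morphisms $|N_B(A)|\to Q$, and so to homomorphisms $F_B(A_0)\to Q$ that coequalize the two faces out of $F_B(A_1)$. These are the maps $g:A_0\to Q$ over $B_0$ with
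$$\xi\big(Tg(da),f_1(a)\big)=g(ca)\qquad(a\in A_1),$$
where $f:A\to B$ is the given $\T$-functor. As $Q$ is an ordered $\T_B$-category, they are exactly the $\T$-functors $A\to Q$ over $B$.
\end{proof}

The reflection in (3) is the perfect part of the comprehensive factorization \cite[Sections 5 and 6]{TholenYeganeh2021}. For finitary monads the other side of the equivalence is a familiar homotopy theory.

\begin{corollary}\label{finitary}
Let $T$ be taut and finitary. Then $\Pi_B$ inverts a $\T$-functor $g$ exactly when $N_B(g)$ is a weak homotopy equivalence over each object of $B$. The localization of $\Cat(\T)/B$ at these maps is Quillen's homotopy theory of simplicial $\T_B$-algebras.
\end{corollary}

\begin{proof}
In the simplicial model structure on $\sAlg(\T_B)$ of \cite[II.4]{Quillen1967}, cellular objects are cofibrant, and the fibrant objects are the Kan ones. By Lemmas \ref{mapping} and \ref{rigid}, $L$ inverts a map of cellular objects exactly when it induces weak equivalences on mapping spaces into all fibrant objects, that is, when it is a weak equivalence. Cellular replacement extends this to all maps. Now use Theorem \ref{main}(2).
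\end{proof}

When $B$ is ordered, a $\T$-functor $A\to B$ is faithful exactly when $A$ is ordered. For $\T=\U$ we obtain the following.

\begin{corollary}\label{topology}
For every topological space $B$ there is a localization
$$\Pi_B:{\bf Top}/B\longrightarrow\HAlg(\U_B),$$
the {\em derived fibrewise compactification}. The objects of its codomain are presented by the simplicial perfect maps into $B$ whose fibres are Kan complexes. For every $X\to B$, the perfect map $\pi_0\Pi_B(X)\to B$ is the universal one through which $X\to B$ factors.
\end{corollary}

The inverse is explicit. For a simplicial perfect map $Y\to B$, the space $G_B(Y)$ has the points $(\sigma,z)$ with $z\in Y(\sigma)$. Its basic open sets are
$$\{(\tau,z)\mid\tau\supseteq\sigma,\ z|_\sigma\in O\},\qquad O\text{ open in }Y(\sigma).$$
We finish by relating the nerve to classical invariants. Write $\Pi$ for $\Pi_1$, and $\Cont$ for continuous maps.

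\begin{proposition}\label{cohomology}
Let $f:X\to B$ be continuous, and let $M$ be a finite abelian group. Then the sheaf cohomology of $X$ and the stalks of the higher direct images of $M$ are given by
$$H^n(X;M)\cong\pi_0\Map(\Pi X,K(M,n)),\qquad(R^nf_*M)_y\cong H^n\big(\Cont(N_B(X)_y,M)\big).$$
\end{proposition}

\begin{proof}
Let $V\subseteq X$ be open. An ultrafilter converging to a point of $V$ contains $V$. By tautness and induction, $V_k$ is therefore the set of elements of $X_k$ with root in $V$. Hence
$$\mathcal F^k(V)=\Cont(N(V)_k,M)=M^{V_k}$$
defines a cosimplicial flabby sheaf on $X$. The fibre $N_B(X)_{k,y}$ is the intersection of the clopen sets $\beta((f^{-1}O)_k)$ over the open neighbourhoods $O$ of $y$. So the stalk of $f_*\mathcal F^\bullet$ at $y$ is $\Cont(N_B(X)_y,M)$.

Apply this to $f=1_X$. The simplicial Stone space $N_X(X)_x$ is a fibre of the bar resolution of the terminal algebra, so its map to a point is a uniform equivalence. Its realization as a condensed anima is therefore a point. Stone spaces have no higher condensed cohomology with coefficients in $\mathbb Z$ \cite[Theorem 3.2]{Scholze2019}, and hence none with coefficients in $M$. It follows that $\Cont(N_X(X)_x,M)$ is a resolution of $M$. Thus $\mathcal F^\bullet$ is a flabby resolution of the constant sheaf, which gives the second formula.

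Finally, $K(M,n)$ is presented by a Kan simplicial finite space, so it lies in $\HAlg(\U)$. Mapping $\Pi X$ into it is the same as mapping $|N(X)|$ into it. The homotopy classes of such maps form the group $H^n(\Cont(N(X),M))=H^n(\mathcal F^\bullet(X))$, which gives the first formula.
\end{proof}

\begin{examples}
(1) For the identity monad, Corollary \ref{finitary} returns the localization of ${\bf Cat}/B$ with which we began, and $\pi_0$ returns the factorization of Street and Walters.

(2) For the list monad, it shows that the multicategories over a multicategory $B$ model the simplicial $B$-algebras. For $B=1$ it shows, more generally, that Barr's relational algebras model the simplicial algebras of every taut finitary monad, such as the monads for commutative monoids and for commutative semirings.

(3) For $\T=\U$ and $B=1$, the $\infty$-category $\Pre$ is that of condensed anima, or pyknotic spaces, up to size conventions (\cite{Scholze2019}, \cite{BarwickHaine2019}). Its subcategory $\HAlg(\U)$ consists of the $\Phi$ with $\Phi(\beta I)\simeq\Phi(1)^I$ for all sets $I$. It contains the compact Hausdorff spaces and the classifying objects of compact Hausdorff groups. Here $\pi_0\Pi X$ is the Stone-\v Cech compactification of $X$, and $\Pi X$ is in general strictly finer. The four-point model of the circle has a single point as its Stone-\v Cech compactification, but $H^1(X;\mathbb Z/2)\ne0$ for this space. By Proposition \ref{cohomology}, its derived compactification is not contractible.
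\end{examples}

\refs
\bibitem[Badzioch, 2002]{Badzioch2002} B. Badzioch, {\em Algebraic theories in homotopy theory}, Annals of Mathematics, 155:895--913, 2002.
\bibitem[Barr, 1970]{Barr1970} M. Barr, {\em Relational algebras}, in: Lecture Notes in Mathematics 137, pp. 39--55, Springer, 1970.
\bibitem[Barwick, Haine, 2019]{BarwickHaine2019} C. Barwick and P. Haine, {\em Pyknotic objects, I. Basic notions}, arXiv:1904.09966.
\bibitem[Batanin, Berger, 2017]{BataninBerger2017} M. Batanin and C. Berger, {\em Homotopy theory for algebras over polynomial monads}, Theory and Applications of Categories, 32:148--253, 2017.
\bibitem[Bergner, 2006]{Bergner2006} J.E. Bergner, {\em Rigidification of algebras over multi-sorted theories}, Algebraic \& Geometric Topology, 6:1925--1955, 2006.
\bibitem[Borceux, 1994]{Borceux1994} F. Borceux, {\em Handbook of Categorical Algebra 2}, Cambridge University Press, 1994.
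\bibitem[Bousfield, Kan, 1972]{BousfieldKan1972} A.K. Bousfield and D.M. Kan, {\em Homotopy Limits, Completions and Localizations}, Lecture Notes in Mathematics 304, Springer, 1972.
\bibitem[Burroni, 1971]{Burroni1971} A. Burroni, {\em T-cat\'egories (cat\'egories dans un triple)}, Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle, 12:215--321, 1971.
\bibitem[Cisinski, 2019]{Cisinski2019} D.-C. Cisinski, {\em Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.
\bibitem[Dyckhoff, 1972]{Dyckhoff1972} R. Dyckhoff, {\em Factorization theorems and projective spaces in topology}, Mathematische Zeitschrift, 127:256--264, 1972.
\bibitem[Fujii, Lack, 2025]{FujiiLack2025} S. Fujii and S. Lack, {\em Nerves of generalized multicategories}, arXiv:2512.05232.
\bibitem[Gray, 1969]{Gray1969} J.W. Gray, {\em The categorical comprehension scheme}, in: Lecture Notes in Mathematics 99, pp. 242--312, Springer, 1969.
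\bibitem[Heuts, 2011]{Heuts2011} G. Heuts, {\em Algebras over infinity-operads}, arXiv:1110.1776.
\bibitem[Heuts, Moerdijk, 2015]{HeutsMoerdijk2015} G. Heuts and I. Moerdijk, {\em Left fibrations and homotopy colimits}, Mathematische Zeitschrift, 279:723--744, 2015.
\bibitem[Illusie, 1972]{Illusie1972} L. Illusie, {\em Complexe cotangent et d\'eformations II}, Lecture Notes in Mathematics 283, Springer, 1972.
\bibitem[Johnson, Yau, 2023]{JohnsonYau2023} N. Johnson and D. Yau, {\em Multicategories model all connective spectra}, Homology, Homotopy and Applications, 25:147--172, 2023.
\bibitem[Leinster, 2004]{Leinster2004} T. Leinster, {\em Higher Operads, Higher Categories}, Cambridge University Press, 2004.
\bibitem[Linton, 1969]{Linton1969} F.E.J. Linton, {\em An outline of functorial semantics}, in: Lecture Notes in Mathematics 80, pp. 7--52, Springer, 1969.
\bibitem[Lurie, 2009]{Lurie2009} J. Lurie, {\em Higher Topos Theory}, Princeton University Press, 2009.
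\bibitem[Maltsiniotis, 2005]{Maltsiniotis2005} G. Maltsiniotis, {\em La th\'eorie de l'homotopie de Grothendieck}, Ast\'erisque 301, 2005.
\bibitem[Manes, 1969]{Manes1969} E.G. Manes, {\em A triple theoretic construction of compact algebras}, in: Lecture Notes in Mathematics 80, pp. 91--118, Springer, 1969.
\bibitem[Manes, 2002]{Manes2002} E.G. Manes, {\em Taut monads and $T0$-spaces}, Theoretical Computer Science, 275:79--109, 2002.
\bibitem[Nguyen, Raptis, Schrade, 2020]{NRS2020} H.K. Nguyen, G. Raptis and C. Schrade, {\em Adjoint functor theorems for $\infty$-categories}, Journal of the London Mathematical Society, 101:659--681, 2020.
\bibitem[Pratali, 2025a]{Pratali2025a} F. Pratali, {\em Rectification of dendroidal left fibrations}, arXiv:2502.17415.
\bibitem[Pratali, 2025b]{Pratali2025b} F. Pratali, {\em The root functor}, arXiv:2505.14288.
\bibitem[Quillen, 1967]{Quillen1967} D. Quillen, {\em Homotopical Algebra}, Lecture Notes in Mathematics 43, Springer, 1967.
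\bibitem[Quillen, 1973]{Quillen1973} D. Quillen, {\em Higher algebraic K-theory I}, in: Lecture Notes in Mathematics 341, pp. 85--147, Springer, 1973.
\bibitem[Raptis, 2010]{Raptis2010} G. Raptis, {\em Homotopy theory of posets}, Homology, Homotopy and Applications, 12:211--230, 2010.
\bibitem[Scholze, 2019]{Scholze2019} P. Scholze, {\em Lectures on Condensed Mathematics} (joint work with D. Clausen), lecture notes, Bonn, 2019.
\bibitem[Segal, 1968]{Segal1968} G. Segal, {\em Classifying spaces and spectral sequences}, Publications Math\'ematiques de l'IH\'ES, 34:105--112, 1968.
\bibitem[Street, Walters, 1973]{StreetWalters1973} R. Street and R.F.C. Walters, {\em The comprehensive factorization of a functor}, Bulletin of the American Mathematical Society, 79:936--941, 1973.
\bibitem[Tholen, Yeganeh, 2021]{TholenYeganeh2021} W. Tholen and L. Yeganeh, {\em The comprehensive factorization of Burroni's $\mathbb T$-functors}, Theory and Applications of Categories, 36, 2021; arXiv:2012.08043.
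\bibitem[Thomason, 1979]{Thomason1979} R.W. Thomason, {\em Homotopy colimits in the category of small categories}, Mathematical Proceedings of the Cambridge Philosophical Society, 85:91--109, 1979.
\bibitem[Thomason, 1980]{Thomason1980} R.W. Thomason, {\em Cat as a closed model category}, Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle, 21:305--324, 1980.
\bibitem[Thomason, 1995]{Thomason1995} R.W. Thomason, {\em Symmetric monoidal categories model all connective spectra}, Theory and Applications of Categories, 1:78--118, 1995.
\bibitem[Whyburn, 1966]{Whyburn1966} G.T. Whyburn, {\em Compactification of mappings}, Mathematische Annalen, 166:168--174, 1966.
\endrefs

\end{document}
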